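\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\uZ}{\underline{\Z}}
\newcommand{\uF}{\underline{\F}_2}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\THR}{\mathrm{THR}}
\newcommand{\HCR}{\mathrm{HCR}}
\newcommand{\HPR}{\mathrm{HPR}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\LSym}{\mathrm{LSym}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Hom}{\mathrm{Hom}}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
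\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{obs}[equation]{Observation}
\newtheorem{warning}[equation]{Warning}
\newtheorem{recollection}[equation]{Recollection}

\title{\large Convergence of the Hochschild--Kostant--Rosenberg filtration\\ on real Hochschild homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine exactly when Yang's Hochschild--Kostant--Rosenberg filtration on the real Hochschild homology of a connective derived involutive algebra is complete: this happens if and only if an explicit ideal in an ordinary $\F_2$-algebra is nilpotent.
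The condition holds for every finitely generated algebra with involution over a base with trivial involution, and it fails for a polynomial ring in infinitely many variables.
It also governs flat descent for real topological Hochschild homology.
We identify the graded pieces with shifts of involutive exterior powers of the cotangent complex, and we show that the filtration does not come from a functorial filtration of modules.
Finally, the induced filtrations on real negative cyclic and periodic cyclic homology are complete under the same condition and exhaustive for truncated quasi-smooth algebras, but they need not be exhaustive for smooth algebras with involution.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The real Hochschild--Kostant--Rosenberg filtration}
Let $k\to A$ be a map of commutative rings.
In its derived form, the theorem of Hochschild--Kostant--Rosenberg \cite{HKR} provides a filtration on $\HH(A/k)$ with two useful features:
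\begin{itemize}
\item its graded pieces $\Sigma^n\Lambda^n_A\LL_{A/k}$ are exterior powers of a single module;
\item it is complete, because its $n$th term is $n$-connective.
\end{itemize}
Together they reduce statements about Hochschild homology, such as flat descent, to statements about the cotangent complex \cite{BMS}.

When $k$ and $A$ carry involutions, $\HH(A/k)$ underlies a genuine $C_2$-spectrum $\HR(A/k)$, the real Hochschild homology.
Yang introduced derived involutive algebras and proved the following.

\begin{theorem}[{\cite[Theorem 1.2.1 and \S7.2]{Yang}}]\label{thm:yang}
Let $k\to A$ be a map of derived involutive rings.
There is a natural multiplicative decreasing filtration $F^\bullet$ with $F^0\simeq\HR(A/k)$ and $\gr^nF\simeq\LSym^n_A(\Sigma^\sigma\LL_{A/k})$, where $\LL_{A/k}$ is the involutive cotangent complex.
\end{theorem}

She also constructs filtrations on real negative cyclic homology $\HCR^-$ and real periodic cyclic homology $\HPR$, whose graded pieces are given by involutive de Rham cohomology \cite[Theorem 1.2.4]{Yang}.

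Neither of the two features above is part of Theorem \ref{thm:yang}.
Suspension by the sign representation $\sigma$ does not raise the connectivity of fixed points, so there is no formal reason for the filtration to converge.
The following questions are left open in \cite[\S1.2]{Yang}.
Is $F^\bullet$ complete?
Are its graded pieces exterior powers?
Is it induced by a filtration of the category of modules?
When are the filtrations on $\HCR^-$ and $\HPR$ complete and exhaustive?
We answer the first three questions, and give both positive results and counterexamples for the fourth.

\subsection{The main result}
Let $k\to A$ be a map of connective derived involutive rings, for instance of commutative rings with involution.
Our criterion involves only the following elementary objects.
\begin{itemize}
\item The $\F_2$-algebra $B=\pi_0A^{C_2}/\tr(\pi_0A^e)$. For a ring with involution $a\mapsto\bar a$, this is the ring of invariants modulo the elements $a+\bar a$.
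\item The subring $B_0\subseteq B$ generated by the image of $\pi_0k^{C_2}$ and by the norms $N(a)$, $a\in\pi_0A^e$. For a ring with involution, $N(a)=a\bar a$.
\item The ideal $I=I_{A/k}=\ker(B\otimes_{B_0}B\to B)$, where the tensor product is underived.
\end{itemize}
If the involutions are trivial, then $B=A/2$ and $B_0$ is the image of the relative Frobenius.

\begin{theorem}\label{thm:main}
Let $k\to A$ be a map of connective derived involutive rings.
\begin{enumerate}[label=(\arabic*)]
\item (Theorem \ref{thm:decalage}) There are natural equivalences
\[
\gr^n\HR(A/k)\simeq\Sigma^{n\sigma}\Lambda^n_A\LL_{A/k},
\]
where $\Lambda^n_A$ is the involutive exterior power of Definition \ref{defn:exterior}.
\item (Propositions \ref{prop:sufficient}, \ref{prop:necessary} and \ref{prop:cyclic_complete}) The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item the ideal $I_{A/k}$ is nilpotent;
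\item the filtration on $\HR(A/k)$ is complete;
\item for every $j$, the tower of Mackey functors $\{\upi_jF^n\}_n$ is pro-zero;
\item the filtration on $\HCR^-(A/k)$ is complete.
\end{enumerate}
When they hold, the filtration on $\HPR(A/k)$ is complete as well.
\item (Proposition \ref{prop:exhaustive}) If $A$ is truncated and quasi-smooth over $k$ in the sense of Definition \ref{defn:qsm}, then the filtrations on $\HCR^-(A/k)$ and $\HPR(A/k)$ are exhaustive.
\end{enumerate}
\end{theorem}

\begin{cor}[Proposition \ref{prop:finite}]
Let $k\to A$ be a map of commutative rings with involution such that $A$ is finitely generated over $k^{C_2}$.
Then the filtrations on $\HR(A/k)$, $\HCR^-(A/k)$ and $\HPR(A/k)$ are complete.
\end{cor}

No smoothness or noetherian hypothesis is needed here, the involution on $A$ is arbitrary, and $2$ need not be invertible.

\begin{cor}[Proposition \ref{prop:descent}]
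Let $A\to A'$ be a faithfully flat map of commutative rings with trivial involution such that the Frobenius of $A'/2$ is surjective.
Then $\THR$ satisfies descent along $A\to A'$ if and only if $I_{A/\Z}$ is nilpotent.
\end{cor}

The unconditional statements one might have hoped for are false.

\begin{theorem}[\S\ref{section:computations}]\label{thm:counter}
\begin{enumerate}[label=(\arabic*)]
\item For $k=\F_2$ and $A=\F_2[x_1,x_2,\ldots]$ with trivial involution, none of the three filtrations is complete. Moreover, $\HR(A/k)$ has no complete $\Z_{\geq0}$-indexed filtration by $k$-modules with the graded pieces of Theorem \ref{thm:yang}.
\item Let $k=\F_2[\epsilon]/\epsilon^2$ with trivial involution, and let $A=k[y,z]$ with $\bar z=z$ and $\bar y=y+\epsilon z$. Although $A$ is smooth over $k$, the filtrations on $\HCR^-(A/k)$ and $\HPR(A/k)$ are not exhaustive.
\item There is a finitely generated polynomial ring $A$ over $\Z$, with an involution permuting the variables, and an $A$-linear endomorphism of $\HR(A/\Z)$ which does not preserve the filtration. Hence $F^\bullet$ is not induced by any functorial filtration of $\uZ$-modules.
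\end{enumerate}
\end{theorem}

\begin{rmk}
The criterion is not a statement about the connectivity of the graded pieces (Example \ref{ex:square_zero}).
Its sufficiency comes from the bar construction on $\HR(A/k)$, whose filtration does become highly connective.
Its necessity comes from a Baire category argument: completeness forces the elements of a high power of $I$ to be approximately sums of boundedly many products, and divided powers turn such a bound into nilpotence.
\end{rmk}

\begin{rmk}
Two points remain open.
We do not know whether completeness of the filtration on $\HPR$ implies that $I$ is nilpotent.
Our condition for exhaustiveness is only sufficient; in particular, we do not decide the case of a smooth algebra with an arbitrary involution over a regular base.
\end{rmk}

\subsection{Related work}
The filtration studied here is Yang's \cite{Yang}, and its construction follows Raksit \cite{Raksit}.
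The closest earlier results on convergence are the following.
\begin{itemize}
\item For trivial involutions, Hornbostel--Park \cite[Theorem 1.1]{HP} construct a filtration with graded pieces $\Sigma^{n\sigma}\iota\Lambda^n_A\LL_{A/k}$, where $\iota$ is the constant Mackey functor construction. They prove that it is complete if $A$ is smooth or if $2$ is invertible. Theorem \ref{thm:main}(1) extends their formula to all involutions.
\item Park \cite{Park} proves completeness of that filtration under an assumption suited to quasiregular semiperfectoid rings, and uses it to build motivic filtrations on $\THR$. Our results show that his quasisyntomic descent theorem needs an extra hypothesis at the prime $2$; see Remark \ref{rmk:park}.
\item Angelini-Knoll--Kong--Quigley \cite{AKQ} compare the filtrations of Hornbostel--Park and Yang with their strongly even filtration, under certain conditions.
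\item Without involutions, Antieau \cite{Antieau} proves that the filtrations on negative cyclic and periodic cyclic homology are always complete, and are exhaustive for quasi-lci algebras. Theorem \ref{thm:main}(3) is the real analogue, and its proof is a truncation estimate of the same kind. Theorem \ref{thm:counter}(2) shows that Antieau's hypothesis on the underlying rings is not enough.
\end{itemize}

Several of our tools are adapted from elsewhere.
Theorem \ref{thm:decalage} is an equivariant form of the d\'ecalage theorem of Quillen and Illusie \cite{Illusie}; see \cite{Touze} for its relation to bar constructions.
Proposition \ref{prop:sufficient} is in the spirit of Quillen's convergence theorem for derived powers of an ideal \cite{Quillen}.
Baire's theorem is a familiar way to extract bounds from completeness; compare \cite{Bhatt}.
The functor $\Psi$ of \S\ref{section:computations} is the modular fixed point functor of Balmer--Gallauer \cite{BG}; see also \cite{Fuhrmann}.

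\subsection{Outline}
In \S\ref{section:algebra} we list what we use from \cite{Yang}, compute symmetric powers of representation spheres, and identify the graded pieces.
The completeness criterion and its consequences occupy \S\ref{section:completeness}.
We turn to $\HCR^-$ and $\HPR$ in \S\ref{section:cyclic}.
The counterexamples of Theorem \ref{thm:counter} are in \S\ref{section:computations}.

\subsection{Notation \& Conventions}
We work with modules over the constant Mackey functor $\uZ$ in genuine $C_2$-spectra.
We write $Y^e$, $Y^{C_2}$ and $\Phi Y$ for the underlying spectrum, the fixed points and the geometric fixed points of $Y$, and we put $\rho=1+\sigma$.
The words \emph{connective}, \emph{truncated} and \emph{discrete} refer to the Postnikov t-structure.
The functor $\Sigma^\sigma$ preserves $n$-connective objects, and $\Sigma^{-\sigma}$ preserves $n$-truncated objects.
A ring with involution is identified with its fixed point Mackey functor.
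For a finite $C_2$-set $X$, we write $A\{X\}=A\otimes X_+$ for the free $A$-module on $X$.

Filtrations are decreasing, and $\ev^nY=Y^n$ is the term of weight $n$.
A filtered object is \emph{complete} if $\lim_nY^n=0$, and \emph{nonnegative} if it is constant in weights $\leq0$.
We write $(n)$ for the shift of weights by $n$.
Thus for a module $M$, the filtered object $M(n)$ is $M$ in weights $\leq n$ and zero above.
The filtered unit is $\one=\uZ(0)$.
We write $\LSym$ for the functor called $\LSym^\sigma$ in \cite{Yang}.

\section{Derived involutive algebra}\label{section:algebra}
Our proofs reduce to polynomial algebras by sifted colimits.
In this section, we compute the filtration on polynomial algebras and deduce the formula for its graded pieces.

\subsection{Recollections}
\begin{recollection}[{\cite[\S\S5.2--5.3]{Yang}}]\label{rec:dalg}
For a derived involutive ring $A$, the free $A$-algebra functor is $\LSym_A=\bigoplus_n\LSym^n_A$.
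It commutes with base change, each $\LSym^n_A$ preserves sifted colimits, and pushouts of algebras are relative tensor products.
There are graded and filtered variants, compatible with passage to the associated graded.
The module $\LSym^n_{\uZ}(\uZ\{X\})$ is naturally the fixed point Mackey functor of the ordinary symmetric power $\Sym^n(\Z\{X\})$.

Write $k[X]=\LSym_k(k\{X\})$.
For connective $k$, the connective $k$-algebras are freely generated under sifted colimits by the $k[X]$ with $X$ finite.
Likewise, pairs $(A,M)$ of a connective ring and a connective module are freely generated under sifted colimits by the pairs with $A=\uZ[X']$ and $M=A\{X\}$.
We call these pairs \emph{finite free}.
\end{recollection}

\begin{recollection}[{\cite[\S\S7.1--7.2]{Yang}}]\label{rec:HR}
Real hochschild homology is the tensor with the circle $S^\sigma$:
\[
\HR(A/k)\simeq A\otimes_{N_kA}A\simeq\THR(A)\otimes_{\THR(k)}k,\qquad N_kA=k\otimes_{N^{C_2}k^e}N^{C_2}A^e.
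\]
The filtered circle $\T$ is a filtered bialgebra with underlying filtered module $\one\oplus\Sigma^\sigma\one(1)$ and colimit $\uZ\otimes S^\sigma_+$.
The functor $A\mapsto F=F^\bullet\HR(A/k)$ is left adjoint to $\ev^0$ on nonnegative filtered derived involutive $k$-algebras with $\T$-action.
In particular it preserves sifted colimits, and for $A=k[X]$ it is the split filtered algebra
\begin{equation}\label{eq:split}
F\simeq\LSym_k(\T\otimes k\{X\})\simeq\LSym_A\bigl(\Sigma^\sigma A\{X\}(1)\bigr).
\end{equation}
\end{recollection}

From now on, $k$ and $A$ are connective.

\begin{obs}\label{obs:truncation}
A nonnegative filtered object $Y$ sits in a fiber sequence $Y^{\geq n}\to Y\to Y^{<n}$, where $\ev^mY^{\geq n}=Y^{\max(m,n)}$.
Among nonnegative filtered objects, those which are constant in weights $\leq n$ form a tensor ideal closed under colimits, and $Y\mapsto Y^{<n}$ is the localization away from this ideal.
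So if $E$ is a nonnegative filtered algebra, then $E\to E^{<n}$ is a map of algebras.
Moreover, any nonnegative $E$-module which vanishes in positive weights is restricted from $E^{<1}=(\gr^0E)(0)$.
Finally, $\ev^0$ is symmetric monoidal on nonnegative filtered objects and preserves colimits.
\end{obs}

\subsection{Symmetric powers of spheres}
\begin{lemma}\label{lemma:spheres}
Let $X$ be a finite $C_2$-set.
\begin{enumerate}[label=(\arabic*)]
\item The module $\LSym^n_{\uZ}(\Sigma^\sigma\uZ\{X\})$ is a direct sum indexed by the $C_2$-orbits of $n$-element subsets $U\subseteq X$. A stable subset with $a$ fixed points and $b$ free orbits contributes $\Sigma^{a\sigma+b\rho}\uZ$. A pair $U\neq\bar U$ contributes $\Sigma^n\uZ\{C_2\}$.
\item There is an equivalence $\LSym^n_{\uZ}(\Sigma^\rho\uZ\{X\})\simeq\Sigma^{n\rho}\uZ\{X^n/\Sigma_n\}$.
\end{enumerate}
\end{lemma}

\begin{cor}\label{cor:connective}
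Each $F^n$ is connective, and $(F^n)^e$ is $n$-connective.
Consequently $\pi_j(F^n)^{C_2}\cong\pi_j\Phi F^n$ for $j<n$.
\end{cor}
\begin{proof}
The first statement holds for $k[X]$ by \eqref{eq:split}, and it is stable under sifted colimits.
The second follows from the cofiber sequence $(F^n)^e_{hC_2}\to(F^n)^{C_2}\to\Phi F^n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:spheres}]
For a finite pointed $C_2$-set $Y$, we have a natural equivalence $\LSym^n(\uZ\otimes Y)\simeq\uZ\otimes(Y^{\wedge n}/\Sigma_n)$.
Passing to geometric realizations, the same holds for $Y=S^V\wedge X_+$ with $V=\sigma$ or $V=\rho$.
In that case $Y^{\wedge n}/\Sigma_n$ is the one-point compactification of
\[
\coprod_v\ \prod_{x\in X}V^{v(x)}/\Sigma_{v(x)},
\]
where $v$ runs over the functions $X\to\Z_{\geq0}$ with sum $n$.

Take $V=\rho=\C$.
The elementary symmetric functions identify $\C^m/\Sigma_m$ with $\C^m$, compatibly with complex conjugation.
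So every component is a complex vector space of dimension $n$.
On a stable component the involution is antilinear, so that component is the representation $n\rho$.
This proves (2).

Take $V=\sigma$.
For $m\geq1$, the mean and the consecutive gaps identify $\R^m/\Sigma_m$ with $\R\times[0,\infty)^{m-1}$.
The involution permutes the means up to sign, and it permutes the gaps.
If some $v(x)\geq2$, then there is at least one gap coordinate, and adding the same parameter to all gaps contracts the one-point compactification equivariantly.
The remaining $v$ are the indicator functions of subsets $U$.
For stable $U$ the component is the representation $\sigma\otimes\R^U\cong a\sigma+b\rho$.
This proves (1).
\end{proof}

\subsection{Involutive exterior powers}
\begin{defn}\label{defn:exterior}
Let $(A,M)$ be a finite free pair.
Let $\Gamma^n_AM$ be the fixed point Mackey functor of the module of symmetric tensors in $(M^e)^{\otimes_{A^e}n}$; it is again a finite free $A$-module.
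Put $\Lambda^0_AM=A$.
For $n\geq1$, let $\Lambda^n_AM$ be the weight $n$ part of the reduced cobar complex of the coalgebra $\Gamma^*_AM$,
\[
\Gamma^n_AM\longrightarrow\bigoplus_{\substack{i+j=n\\ i,j\geq1}}\Gamma^i_AM\otimes_A\Gamma^j_AM\longrightarrow\cdots\longrightarrow M^{\otimes_An},
\]
with $M^{\otimes_An}$ placed in degree $0$.
Extend $\Gamma^n$ and $\Lambda^n$ to all connective pairs by sifted colimits.
We call $\Lambda^n_AM$ the $n$th \emph{involutive exterior power} of $M$.
\end{defn}

\begin{theorem}\label{thm:decalage}
For connective pairs $(A,M)$, there are natural equivalences
\[
\LSym^n_A(\Sigma^\rho M)\simeq\Sigma^{n\rho}\Gamma^n_AM,\qquad\qquad\LSym^n_A(\Sigma^\sigma M)\simeq\Sigma^{n\sigma}\Lambda^n_AM.
\]
In particular, $\gr^n\HR(A/k)\simeq\Sigma^{n\sigma}\Lambda^n_A\LL_{A/k}$.
\end{theorem}

\begin{rmk}\label{rmk:trivial}
On underlying modules, the cobar complex is the classical resolution of the exterior power of a free module.
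So $(\Lambda^n_AM)^e$ is the usual derived exterior power of $M^e$.
If the involutions are trivial, all terms of the complex are constant Mackey functors, and we get $\Lambda^n(\iota M)\simeq\iota\Lambda^nM$.
Here $\iota M$ is the module with $(\iota M)^e=(\iota M)^{C_2}=M$.
Since $\LL_{\iota A/\iota k}\simeq\iota\LL_{A/k}$, as one sees on polynomial algebras, we recover the graded pieces of \cite{HP}.
\end{rmk}

\begin{warning}\label{warning:naive}
One cannot replace $\Lambda^n\uZ\{X\}$ by the fixed point Mackey functor of $\Lambda^n\Z\{X\}$.
By Lemma \ref{lemma:spheres}, a stable subset with $b$ free orbits contributes $\Sigma^{b(1-\sigma)}\uZ$.
For $b=4$ this is not even discrete, because
\begin{equation}\label{eq:RP3}
[\Sigma^{4\sigma}\uZ,\Sigma^3\uZ]\cong\widetilde H^3(S^{4\sigma}/C_2;\Z)\cong H^2(\R\mathrm{P}^3;\Z)\cong\Z/2.
\end{equation}
\end{warning}

\begin{proof}[Proof of Theorem \ref{thm:decalage}]
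Both sides of each formula preserve sifted colimits, so we may work on the category of finite free pairs.

By Lemma \ref{lemma:spheres}(2) and base change, $\Sigma^{-n\rho}\LSym^n_A(\Sigma^\rho M)$ is a finite free module.
In particular it is a fixed point Mackey functor, and such functors are determined, together with the maps between them, by their underlying modules with involution.
The comultiplication of the symmetric algebra gives a natural map
\[
\Sigma^{-n\rho}\LSym^n_A(\Sigma^\rho M)\longrightarrow\Sigma^{-n\rho}(\Sigma^\rho M)^{\otimes_An}\simeq M^{\otimes_An}.
\]
By classical d\'ecalage \cite[I.4.3.2]{Illusie}, $\pi_*\LSym_{A^e}(\Sigma^2M^e)$ is the divided power Hopf algebra on $M^e$.
So on underlying modules our map is the inclusion of the symmetric tensors.
This proves the first formula.

For the second, let $E=\LSym_A(\Sigma^\sigma M(1))$ as a graded algebra, and let $\bar E$ be the fiber of $E\to A$.
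Consider the \v{C}ech conerve $[p]\mapsto A^{\otimes_E(p+1)}$.
The fiber of the map from $E$ to its $p$th partial totalization is $\bar E^{\otimes_E(p+1)}$, which is concentrated in weights $>p$.
Hence $E$ is the totalization in each weight.

Since $\LSym_A$ preserves pushouts, the conerve is $\LSym_A(\Sigma^\rho M\otimes K^\bullet(1))$, where $K^p$ is the kernel of the sum map $\Z^{p+1}\to\Z$.
By the first formula,
\[
\LSym^n_A(\Sigma^\sigma M)\simeq\Sigma^{n\rho}\,\Tot\,\Gamma^n_A(M\otimes K^\bullet).
\]
In the basis $e_i-e_{i-1}$ of $K^p$, the cosimplicial object $\Gamma^*_A(M\otimes K^\bullet)$ is the cobar construction of $\Gamma^*_AM$.
Its normalization in weight $n\geq1$ is the complex of Definition \ref{defn:exterior}, placed in cohomological degrees $1,\ldots,n$.
The totalization is therefore $\Sigma^{-n}\Lambda^n_AM$, and $n\rho-n=n\sigma$.
\end{proof}

\section{Completeness}\label{section:completeness}
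In this section, we prove that conditions (a), (b) and (c) of Theorem \ref{thm:main}(2) are equivalent.
We then check the criterion under finiteness hypotheses and apply it to flat descent.
Throughout, we put $M_n=\pi_0\Phi F^n$ and $R=M_0$.

\subsection{The lowest homotopy groups}
The groups $M_n$ form a graded commutative ring, with transition maps $M_{n+1}\to M_n$.
We write $u\mapsto[u]$ for the map $M_n\to R$, which need not be injective.

\begin{lemma}\label{lemma:pi0}
\begin{enumerate}[label=(\arabic*)]
\item We have $R\cong B\otimes_{B_0}B$ and $M_1\cong I$.
\item For $n\geq1$, the group $M_n$ is generated by products of $n$ elements of $M_1=I$. Hence the image of $M_{n+1}\to M_n$ is $IM_n$, and the image of $M_n\to R$ is $I^n$.
\item There is a group homomorphism $\gamma\colon M_2\to(1+tR[[t]],\times)$ such that $\gamma(xy)=1+[xy]t$ for all $x,y\in I$.
\end{enumerate}
\end{lemma}
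\begin{proof}
(1) The functor $\Phi$ is symmetric monoidal and preserves colimits, and $\Phi N^{C_2}A^e\simeq A^e$.
Thus $\pi_0\Phi A=B$, and the image of $\pi_0\Phi N_kA\to B$ is $B_0$.
The formula for $R$ now follows from Recollection \ref{rec:HR}.
The augmentation $F^0\to\gr^0F=A$ has a section, so $M_1$ is the kernel of $R\to B$.

(2) and (3). Suppose first that $A=k[X]$.
In the decomposition of Lemma \ref{lemma:spheres}(1), only the subsets $U\subseteq X^{C_2}$ contribute to $\pi_0\Phi$.
So by \eqref{eq:split},
\[
R=B[e_x:x\in X^{C_2}]/(e_x^2),\qquad M_n=\bigoplus_{|U|\geq n}B\,e_U=I^n,\qquad e_U=\prod_{x\in U}e_x.
\]
This gives (2). Define
\[
\gamma\Bigl(\sum_{|U|\geq2}b_Ue_U\Bigr)=\prod_U(1+b_Ue_Ut).
\]
This is a homomorphism because $e_U^2=0$.
Let $x=\sum b_Ue_U$ and $y=\sum c_Ve_V$ lie in $I$.
Then $\gamma(xy)=\prod_{U,V}(1+b_Ue_Uc_Ve_Vt)$.
In the coefficient of $t^j$, a term vanishes unless its $j$ sets $U$ are distinct and its $j$ sets $V$ are distinct.
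Each remaining term occurs $j!$ times, once for each matching of the $U$'s with the $V$'s.
Since $2=0$ in $B$, the coefficient vanishes for $j\geq2$, as required.

By (2), the formula for $\gamma(xy)$ determines $\gamma$.
So $\gamma$ is natural for all maps between the algebras $k[X]$.
For general $A$, each $M_n(A)$ is the sifted colimit of the $M_n(k[X])$ over all maps $k[X]\to A$, and any finite set of elements comes from a single $k[X]$.
Hence (2) holds for $A$, and $\gamma$ extends to $A$ with the stated property.
\end{proof}

\subsection{The nilpotence criterion}
\begin{prop}\label{prop:sufficient}
If $I$ is nilpotent, then $\{\upi_jF^n\}_n$ is pro-zero for every $j$.
In particular, $F$ is complete.
\end{prop}

The proof rests on an estimate which holds without any hypothesis.

\begin{lemma}\label{lemma:estimate}
For $m\geq n\geq1$, the map of $A$-modules $F^m\otimes_{F^0}A\to F^n\otimes_{F^0}A$ factors through an $(m-n)$-connective $A$-module.
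\end{lemma}
\begin{proof}
Regard $A=F^{<1}$ as a filtered $F$-algebra, as in Observation \ref{obs:truncation}.
We first claim that $\ev^l(A\otimes_FA)$ is $l$-connective for all $l\geq0$.
By sifted colimits we may take $A=k[X]$.
Then $A\otimes_FA\simeq\LSym_A(\Sigma^\rho A\{X\}(1))$ by \eqref{eq:split}, and the claim follows from Lemma \ref{lemma:spheres}(2).

The $F$-module $F^{<n}$ is a finite extension of the modules $(\gr^wF)(w)$ for $0\leq w<n$.
Each of these is restricted from $A$, by Observation \ref{obs:truncation} applied after a shift of weights.
Therefore
\[
\ev^m\bigl((\gr^wF)(w)\otimes_FA\bigr)\simeq\gr^wF\otimes_A\ev^{m-w}(A\otimes_FA)
\]
is $(m-w)$-connective, and $\ev^m(F^{<n}\otimes_FA)$ is $(m-n+1)$-connective.

Put $T_n=F^{\geq n}\otimes_FA$.
There is a fiber sequence $T_n\to A\to F^{<n}\otimes_FA$, and $\ev^mA=0$.
So $\ev^mT_n$ is $(m-n)$-connective.
On the other hand, $T_n$ is constant in weights $\leq n$, with $\ev^0T_n\simeq F^n\otimes_{F^0}A$.
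The desired factorization is
\[
\ev^0T_m\simeq\ev^mT_m\longrightarrow\ev^mT_n\longrightarrow\ev^0T_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sufficient}]
Call a tower of spectra \emph{negligible} if each of its towers of homotopy groups is pro-zero.
Negligible towers are closed under shifts and extensions.
Put $H=\Phi F^0$, a connective ring spectrum with $\pi_0H=R$.
For a discrete $B$-module $N$, we have
\[
\Phi F^n\otimes_HN\simeq\Phi(F^n\otimes_{F^0}A)\otimes_{\Phi A}N.
\]
These spectra form a negligible tower by Lemma \ref{lemma:estimate}.
Since $I$ is nilpotent, every $R$-module has a finite filtration whose quotients are $B$-modules.
Hence $\tau_{\leq j}H$ is a finite extension of shifts of discrete $B$-modules, and the tower $\{\Phi F^n\otimes_H\tau_{\leq j}H\}_n$ is negligible.
Its $j$th homotopy groups are the $\pi_j\Phi F^n$.
By Corollary \ref{cor:connective}, the tower $\{\upi_jF^n\}_n$ is pro-zero.
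Completeness follows from the Milnor sequence.
\end{proof}

\begin{prop}\label{prop:necessary}
If $F$ is complete, then $I$ is nilpotent.
\end{prop}
\begin{proof}
By Corollary \ref{cor:connective}, $M_n=\pi_0(F^n)^{C_2}$ for $n\geq1$.
So the Milnor sequence gives $\lim M_n=0$ and $\lim^1M_n=0$.

\emph{Step 1: a bound on the number of products.}
For $n\geq2$, let $N_n$ be the image of $M_n\to M_2$.
Then $\lim^1N_n$ is a quotient of $\lim^1M_n$, so it vanishes.
Hence $M_2$ surjects onto the completely metrizable group $\widehat M=\lim M_2/N_n$.
Let $Z_r\subseteq M_2$ be the set of sums of at most $r$ products $xy$ with $x,y\in I$.
These sets cover $M_2$ by Lemma \ref{lemma:pi0}(2).
By Baire's theorem, the closure in $\widehat M$ of the image of some $Z_r$ has nonempty interior.
That is, there are $m\geq2$ and $z\in M_2$ with $z+N_m\subseteq Z_r+N_n$ for all $n$.
Taking differences,
\begin{equation}\label{eq:baire}
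N_m\subseteq Z_{2r}+N_n\qquad\text{for all }n.
\end{equation}

\emph{Step 2: the powers of $I$ stabilize.}
Put $s=2r+1$.
Let $u_1,\ldots,u_s\in N_m$ each be the image of a product of $m$ elements of $I$, and put $u=\sum u_i$.
Each $u_i$ has the form $xy$ with $x,y\in I$.
So $\gamma(u)=\prod_i(1+[u_i]t)$, and its coefficient of $t^s$ is $[u_1]\cdots[u_s]$.

Fix $n$, and use \eqref{eq:baire} to write $u=u'+u''$ with $u'\in Z_{2r}$ and $u''\in N_n$.
Then $\gamma(u')$ is a polynomial of degree at most $2r$.
Also $\gamma(u'')\equiv1$ modulo $I^n$, because $N_n$ is generated by products $xy$ with $[xy]\in I^n$.
Comparing coefficients of $t^s$ gives $[u_1]\cdots[u_s]\in I^n$.
Such products generate $I^{ms}$.
Taking $n=ms+1$, we find that $I^d=I^{d+1}$ for $d=ms$.

\emph{Step 3: they stabilize at zero.}
By Lemma \ref{lemma:pi0}(2), the image of $I^dM_{n+1}\to I^dM_n$ is $I^{d+1}M_n=I^dM_n$.
So $\{I^dM_n\}_{n\geq0}$ is a tower of surjections, and its limit surjects onto $I^dM_0=I^d$.
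This limit is contained in $\lim M_n=0$.
Hence $I^d=0$.
\end{proof}

\subsection{Finiteness conditions}
Every $b\in B$ satisfies $b^2=N(\mathrm{res}\,b)\in B_0$.
So the generators $b\otimes1-1\otimes b$ of $I$ square to zero.
If $B$ is generated by $d$ elements as a $B_0$-algebra, it follows that $I^{d+1}=0$.
This covers the case where $2$ is invertible, since then $B=0$.
It also covers the case where the involution is trivial and the Frobenius of $A/2$ is finite.
For a field $K$ of characteristic $2$ with trivial involution, $K\otimes_{K^2}K$ is the exterior algebra on a $2$-basis.
So the filtration on $\HR(K/\Z)$ is complete exactly when $[K:K^2]<\infty$.

Over a non-noetherian base, the invariants of a finitely generated algebra need not be finitely generated.
The criterion holds nonetheless.

\begin{prop}\label{prop:finite}
Let $k\to A$ be a map of commutative rings with involution.
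If $A$ is finitely generated over $k^{C_2}$, then $I_{A/k}$ is nilpotent.
\end{prop}
\begin{proof}
All tensor products and quotients in this proof are underived.
Write $\widehat H^0(A)=A^{C_2}/\tr(A)$, so that $B=\widehat H^0(A)$.

We first claim that if $c\in\tr(A)$, then the kernel of $\widehat H^0(A)\to\widehat H^0(A/c)$ has square zero.
Any two elements of the kernel are represented by invariant elements of the form $cf$ and $cg$.
Since $cf=c\bar f$ and $cg=c\bar g$, the element $cfg$ is invariant.
The product $c\cdot cfg$ of a trace and an invariant element is a trace, which proves the claim.

Let $y_1,\ldots,y_d$ generate $A$ over $k^{C_2}$, and put $D=A/(2,y_1+\bar y_1,\ldots,y_d+\bar y_d)$.
This ring has characteristic $2$ and trivial involution, so $\widehat H^0(D)=D$.
Applying the claim $d+1$ times shows that $B\to D$ has nilpotent kernel.
Let $D_0\subseteq D_1\subseteq D$ be the images of $B_0$ and $B$.
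The surjection $B\otimes_{B_0}B\to D_1\otimes_{D_0}D_1$ has nilpotent kernel.
So it suffices to show that $\ker(D_1\otimes_{D_0}D_1\to D_1)$ is nilpotent.

In $D$ we have $y_i^2=y_i\bar y_i\in D_0$.
We may check nilpotence after the faithfully flat base change $D_0\to D_0[z_1,\ldots,z_d]/(z_i^2-y_i^2)$.
After this base change, $D=D_0+\mathfrak m$, where $\mathfrak m=(y_1-z_1,\ldots,y_d-z_d)$ satisfies $\mathfrak m^{d+1}=0$.
By flatness $D_1$ remains a subring of $D$ containing $D_0$, so $D_1=D_0+\mathfrak m_1$ with $\mathfrak m_1=\mathfrak m\cap D_1$.
The kernel in question is then contained in the nilpotent ideal generated by $\mathfrak m_1\otimes1$ and $1\otimes\mathfrak m_1$.
\end{proof}

\begin{warning}
One cannot replace $k^{C_2}$ by $k$ in Proposition \ref{prop:finite}, even for smooth algebras.
Let $k=\F_2[\epsilon,h_i,x_i:i\geq1]$, where $\epsilon$ and the $h_i$ are invariant and $\bar x_i=x_i+\epsilon h_i$.
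Let $A=k[y]$ with $\bar y=y+\epsilon$.
Setting $\epsilon$, $y$ and the $h_i$ to zero gives a map $B\to\F_2[x_1,x_2,\ldots]$.
It is surjective, because $x_i+h_iy$ is invariant.
If $f\in k$ is invariant, the part of $f-\bar f$ which is linear in the $h_i$ shows that $f|_{h=0}$ is killed by every $\partial/\partial x_i$.
So $B_0$ maps into $\F_2[x_1^2,x_2^2,\ldots]$, and $I$ is not nilpotent.
\end{warning}

\begin{ex}\label{ex:square_zero}
Let $k=\F_2$, and let $A=\F_2\oplus V$ be the square-zero extension by an infinite-dimensional vector space, with trivial involution.
Then $I^3=0$, so the filtration is complete.
But $\pi_0\Phi\gr^nF=\Omega^n_{A/\F_2}$ surjects onto $\Lambda^nV$, so no graded piece is $1$-connective.
\end{ex}

\subsection{Flat descent}
\begin{prop}\label{prop:descent}
Let $A\to A'$ be a faithfully flat map of commutative rings with trivial involution, with \v{C}ech conerve $A'^\bullet$.
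Suppose that the Frobenius of $A'/2$ is surjective.
Then the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $I_{A/\Z}$ is nilpotent;
\item $\HR(A/\Z)\to\Tot\,\HR(A'^\bullet/\Z)$ is an equivalence;
\item $\THR(A)\to\Tot\,\THR(A'^\bullet)$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{rmk}\label{rmk:park}
The $\F_2$-algebra $\F_2[x_1,x_2,\ldots]$ is quasisyntomic, and the map to its perfection is a quasisyntomic cover.
Its ideal $I$ is not nilpotent, so $\THR$ does not satisfy descent along this cover.
Thus for $p=2$ the sheaf property of $\THR(-;\Z_p)$, which is stated for all quasisyntomic rings in \cite[Theorem 1.3]{Park}, requires an additional hypothesis.
Condition (a) supplies it.
This condition holds for quasiregular semiperfectoid rings, and for the rings $\Z/p^n$ and the truncated polynomial algebras over perfect fields treated in \cite{Park}.
\end{rmk}

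\begin{proof}[Proof of Proposition \ref{prop:descent}]
Every term of $A'^\bullet$ has surjective Frobenius modulo $2$.
So its ideal $I$ is zero, and its filtration is complete by Proposition \ref{prop:sufficient}.
The functors $\Lambda^n\LL_{-/\Z}$ satisfy faithfully flat descent \cite[Theorem 3.1]{BMS}, and $\iota$ preserves limits.
By Remark \ref{rmk:trivial}, each $\gr^n\HR(-/\Z)$ satisfies descent.
Hence the target in (b) is the completion of $\HR(A/\Z)$, and the fiber of the map in (b) is $K=\lim_nF^n\HR(A/\Z)$.
This proves that (a) and (b) are equivalent.
Note that $K$ is $(-1)$-connective.

Put $P_m=\upi_m\THR(\Z)$.
We have $P_0=\uZ$ \cite{DMPR}.
Each $P_m$ is finitely generated, since $\mathrm{THH}(\Z)$ and $\Phi\THR(\Z)\simeq\Phi\uZ\otimes_\Z\Phi\uZ$ have finitely generated homotopy groups.
The category of discrete $\uZ$-modules has finite global dimension \cite{Arnold}, so $P_m$ is a perfect $\uZ$-module.
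The Postnikov tower of $\THR(\Z)$ presents $\THR(-)$ as the limit of a tower with layers $\HR(-/\Z)\otimes_{\uZ}\Sigma^mP_m$.
Tensoring with $P_m$ commutes with totalization.
So the fiber $K'$ of the map in (c) is the limit of a tower with layers $K\otimes_{\uZ}\Sigma^mP_m$, $m\geq0$.
If $K=0$, then $K'=0$.
Otherwise, let $\upi_cK$ be the lowest nonzero homotopy Mackey functor of $K$.
The $m$th layer is $(c+m)$-connective, so $\upi_cK'\cong\upi_cK\neq0$.
\end{proof}

\section{Real negative cyclic and periodic cyclic homology}\label{section:cyclic}
In this section, we finish the proof of Theorem \ref{thm:main}.
The only input about the filtered circle is its underlying filtered module, which determines the layers of its bar resolution.

\subsection{Filtered orbits and fixed points}
\begin{recollection}[{\cite[\S7.3]{Yang}}]\label{rec:cyclic}
For a filtered $\T$-module $Y$, put $Y_\T=\one\otimes_\T Y$ and $Y^\T=\Hom_\T(\one,Y)$.
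There is a natural cofiber sequence
\[
\Sigma^\sigma Y_\T(1)\longrightarrow Y^\T\longrightarrow Y^{t\T}.
\]
The filtrations on $\HCR^-(A/k)$ and $\HPR(A/k)$ are $F^\T$ and $F^{t\T}$.
Applied to the constant filtered object at $F^0$, the same constructions give $\HCR^-=\HR^{hS^\sigma}$ and $\HPR=\HR^{tS^\sigma}$.
The filtrations are \emph{exhaustive} if the resulting maps from their colimits are equivalences.
Since orbits commute with colimits, one of the two is exhaustive if and only if the other is.
\end{recollection}

\begin{obs}\label{obs:bar}
The cofiber of the unit $\one\to\T$ is $\Sigma^\sigma\one(1)$.
So the skeleta of the bar resolution filter the $\T$-module $\one$ with subquotients $\T\otimes\Sigma^{m\rho}\one(m)$, $m\geq0$.
It follows that $\ev^iY^\T$ is the limit of a tower with layers $\Sigma^{-m\rho}Y^{i+m}$.
Similarly, $\ev^iY_\T$ is the colimit of a sequence with layers $\Sigma^{m\rho}Y^{i-m}$.
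\end{obs}

\begin{prop}\label{prop:cyclic_complete}
The filtered object $F^\T$ is complete if and only if $F$ is.
In that case $F^{t\T}$ is complete.
\end{prop}
\begin{proof}
Suppose that $F$ is complete.
Limits commute with limits, so $F^\T$ is complete by Observation \ref{obs:bar}.
The $m$th skeleton of $F_\T$ is complete, being a finite extension of shifts of $F$.
The quotient of $F_\T$ by this skeleton is $(m+1)$-connective in every weight.
So $\lim_i\ev^iF_\T$ is $m$-connective for every $m$, and it vanishes.
Hence $F^{t\T}$ is complete.

Conversely, let $J$ be the fiber of the augmentation $\T\to\one$.
Its underlying filtered module is $\Sigma^\sigma\one(1)$.
By Observation \ref{obs:truncation} applied to $J(-1)$, the action of $\T$ on $J$ is restricted from $\T^{<1}=\one$.
Applying $\Hom_\T(-,F)$ to $J\to\T\to\one$ therefore gives a fiber sequence
\[
F^\T\longrightarrow F\longrightarrow\Sigma^{-\sigma}F^\T(-1).
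\]
So $F$ is complete if $F^\T$ is.
\end{proof}

\subsection{Exhaustiveness}
\begin{defn}\label{defn:qsm}
Call an $A$-module \emph{flat} if it is a filtered colimit of modules $A\{X\}$ with $X$ finite.
We say that $A$ is \emph{quasi-smooth} over $k$ if $\LL_{A/k}$ is the cofiber of a map of flat $A$-modules.
\end{defn}

\begin{ex}
A map of rings with trivial involution is quasi-smooth if its ordinary cotangent complex has Tor-amplitude in $[0,1]$, by Lazard's theorem.
Any pushout $k\otimes_{k[X']}k[X]$ is quasi-smooth over $k$.
This includes $\Z[x^{\pm1}]=\Z[x,\bar x]/(x\bar x-1)$ with the inversion, and $\Z[i]=\Z[x,\bar x]/(x+\bar x,x\bar x-1)$ with complex conjugation.
\end{ex}

\begin{prop}\label{prop:exhaustive}
Suppose that $A$ is $c$-truncated and quasi-smooth over $k$.
For $i\leq0$, the cofiber of $\ev^iF^\T\to\HCR^-(A/k)$ is $(c+i-1)$-truncated.
In particular, the filtrations on $\HCR^-(A/k)$ and $\HPR(A/k)$ are exhaustive.
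\end{prop}
\begin{proof}
Write $\LL_{A/k}$ as the cofiber of a map of flat modules $Q_1\to Q_0$.
The cofiber sequence $\Sigma^\sigma Q_0\to\Sigma^\sigma\LL_{A/k}\to\Sigma^\rho Q_1$ gives $\gr^nF$ a finite filtration with quotients
\[
\LSym^a_A(\Sigma^\sigma Q_0)\otimes_A\LSym^b_A(\Sigma^\rho Q_1),\qquad a+b=n.
\]
By Lemma \ref{lemma:spheres}, each quotient is a filtered colimit of finite sums of modules $\Sigma^{p+q\sigma}A\{X\}$ with $p\leq n$ and $q\leq n$.

Let $i\leq0$ and $n<i+m$.
Then $p-m\leq i-1$ and $q-m<0$.
Since $A\{X\}$ is $c$-truncated and $\Sigma^{-\sigma}$ preserves truncated objects, $\Sigma^{-m\rho}\gr^nF$ is $(c+i-1)$-truncated.
Hence so is $\Sigma^{-m\rho}(F^0/F^{i+m})$.
By Observation \ref{obs:bar}, these are the layers of a tower whose limit is the cofiber in the statement.
\end{proof}

\section{Computations \& comparisons}\label{section:computations}
We now prove the three parts of Theorem \ref{thm:counter}.
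The first two are calculations with modular fixed points.

\subsection{Modular fixed points}
\begin{recollection}\label{rec:psi}
Let $\langle\F_2\rangle$ be the quotient of $\uF$ with underlying group $0$ and fixed points $\F_2$.
It is a commutative algebra.
It is perfect as a $\uF$-module, in view of the exact sequence
\[
0\to\uF\to\uF\{C_2\}\to\uF\to\langle\F_2\rangle\to0.
\]
Hence $\Psi Y=(Y\otimes_{\uF}\langle\F_2\rangle)^{C_2}$ defines a symmetric monoidal functor from $\uF$-modules to $\F_2$-modules which preserves all limits and colimits.
It sends $\uF\otimes Z_+$ to the chains on $Z^{C_2}$.
For connective $Y$ we have $\pi_0\Psi Y=\pi_0\Phi Y$.
Every $\F_2[C_2]$-module $V$ is a permutation module, so $\Psi$ sends its fixed point Mackey functor to the discrete module $\widehat H^0(C_2;V)$.

Put $\mu_2=(S^\sigma)^{C_2}$.
If $Y$ has an $S^\sigma$-action, the cobar formula for homotopy fixed points gives $\Psi(Y^{hS^\sigma})\simeq(\Psi Y)^{h\mu_2}$.
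The inclusion $\mu_2\subset S^\sigma$ induces a $\mu_2$-equivariant map $A\otimes_kA\to\HR(A/k)$, where $\mu_2$ acts on the source by exchanging the factors.
\end{recollection}

\subsection{Infinitely many variables}
\begin{proof}[Proof of Theorem \ref{thm:counter}(1)]
Let $k=\F_2$ and $A=\F_2[x_1,x_2,\ldots]$.
By \eqref{eq:split} and Lemma \ref{lemma:spheres}(1), $\Psi F^n$ is the discrete module $I^n$.
Here $R=A\otimes_{A^2}A$ is the exterior algebra over $A$ on the elements $e_j=x_j\otimes1+1\otimes x_j$.
As $I$ is not nilpotent, the filtrations on $\HR$ and $\HCR^-$ are not complete.

Each $\Psi\gr^nF$ is discrete and nonzero.
A complete filtration with these graded pieces would present $\pi_0\Psi\HR=R$ as the limit of a tower of surjections with nonzero kernels.
This is impossible, because $R$ is countable.

Let $K=\lim F^n$.
The completion of $F$ has complete $\T$-fixed points, so $\lim_i\ev^iF^\T\simeq K^{hS^\sigma}$.
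If $F^{t\T}$ were complete, this limit would agree with $\Sigma^\sigma\lim_i\ev^iF_\T$, which is bounded below.
We show that it is not bounded below.

We have $\Psi K\simeq\Sigma^{-1}\widehat R/R$, where $\widehat R=\lim R/I^n$ and $\mu_2$ exchanges the two factors of $R$.
For each set $Z$ of positive integers, the element
\[
\sum_{n\in Z}\ \prod_{j\leq n}(x_j\otimes1)e_j\ \in\ \widehat R
\]
is invariant.
Its $n$th term has multidegree $(2,\ldots,2,0,\ldots)$ in the variables $x_j$.
In such multidegrees $\mu_2$ acts trivially on $R$, so norms have no component there.
Hence these elements are distinct in $\widehat H^0(\mu_2;\widehat R)$, and $H^l(\mu_2;\widehat R)$ is uncountable for every $l>0$.
Since $H^l(\mu_2;R)$ is countable, $H^l(\mu_2;\widehat R/R)\neq0$ for every $l>0$.
So $\Psi(K^{hS^\sigma})\simeq(\Psi K)^{h\mu_2}$ is not bounded below.
\end{proof}

\subsection{A smooth algebra with a linear involution}
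\begin{proof}[Proof of Theorem \ref{thm:counter}(2)]
Let $k=\F_2[\epsilon]/\epsilon^2$ and $A=k[y,z]$, with $\bar y=y+\epsilon z$.
Grade $A$ by placing $y$ and $z$ in degree $1$.
The construction of $F$ may be carried out in graded modules, so its part $Y$ of degree $2$ is a summand of $F$ as a $\T$-module.
We show that $\Psi\colim_i\ev^iY^\T$ has countable homotopy groups, while $\pi_0\Psi((Y^0)^{hS^\sigma})$ is uncountable.
By Recollection \ref{rec:cyclic}, this proves the theorem.

Resolve $A$ by polynomial $k$-algebras on countably many generators of positive degree.
By \eqref{eq:split}, each $Y^n$ has countable homotopy groups, and $Y^n=0$ for $n>2$.
So for each $i$, only finitely many of the layers in Observation \ref{obs:bar} are nonzero.
This gives the first assertion.

For the second, note that $\Psi A=B$ is discrete and $\Psi k=k$.
Since $A^e$ is a polynomial ring in two variables, $N_kA$ is a polynomial algebra on two free orbits.
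Thus $\Psi N_kA=k[n_1,n_2]$, with $n_1$ and $n_2$ in degree $2$.
Therefore $\Psi\HR(A/k)\simeq B\otimes_{k[n_1,n_2]}B$ is the Koszul complex of the derived tensor product $B\otimes_kB$ on the two elements $n_j\otimes1-1\otimes n_j$.
In degree $2$, the $\mu_2$-equivariant map $(B\otimes_kB)_2\to\Psi Y^0$ has cofiber $\Sigma k^2$.
The homotopy fixed points of this cofiber have finite homotopy groups.
So it suffices to show that $\pi_0((B\otimes_kB)_2)^{h\mu_2}$ is uncountable.

In degree $1$, the invariants of $A$ are spanned over $\F_2$ by $z$, $\epsilon y$ and $\epsilon z$, and the traces are spanned by $\epsilon z$.
So $B_1\cong\F_2^2$, with $\epsilon$ acting by zero.
Hence $\F_2\otimes_k\F_2$, with the exchange action, is an equivariant summand of $(B\otimes_kB)_2$.
Grading by powers of $\epsilon$ splits it equivariantly as $\bigoplus_{j\geq0}\Sigma^j\F_2\simeq\prod_{j\geq0}\Sigma^j\F_2$.
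The action on each $\Sigma^j\F_2$ is necessarily trivial.
Thus
\[
\pi_0(\F_2\otimes_k\F_2)^{h\mu_2}\cong\prod_{j\geq0}H^j(\mu_2;\F_2),
\]
which is uncountable.
\end{proof}

\subsection{Comparison with filtrations of modules}
Without involutions, the filtration on the Hochschild homology of a polynomial algebra is the Postnikov filtration.
No functorial filtration of modules plays this role in the real setting.

\begin{proof}[Proof of Theorem \ref{thm:counter}(3)]
Let $X$ consist of seven fixed points and three free orbits, and let $A=\uZ[X]$.
By \eqref{eq:split} and Lemma \ref{lemma:spheres}(1), the split filtered module $F$ has a summand $\Sigma^{7\sigma}A$ in weight $7$ and a summand $\Sigma^{3\rho}A$ in weight $6$.
By \eqref{eq:RP3}, there is a nonzero map $\Sigma^{7\sigma}\uZ\to\Sigma^{3\rho}\uZ$.
It remains nonzero after tensoring with $A$, since $\uZ$ is a retract of $A$.
Extending by zero on the other summands gives an $A$-linear endomorphism $\phi$ of $F^0$ for which the composite
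\[
F^7\longrightarrow F^0\xrightarrow{\ \phi\ }F^0\longrightarrow F^0/F^7
\]
is nonzero.
If $F^7\to F^0$ were the value at $F^0$ of a natural transformation $\tau\to\mathrm{id}$ of endofunctors of $\uZ$-modules, then this composite would vanish by naturality.
\end{proof}

\end{document}
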